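\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\Siran}{\v{S}ir\'a\v{n}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}

\title{\scshape Halin's conjecture on end-faithful spanning trees is a colouring problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

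\begin{abstract}
We prove that a connected graph has an end-faithful spanning tree if each of its minors has a
proper colouring with countably many colours in which every end contains a rainbow ray. This
extends the known structural cases of Halin's conjecture of 1964, and it determines in which
classes closed under minors, clique-sums and countable apex sets the conjecture is true.
\end{abstract}

\section{Introduction}

In 1964, Halin \cite{Ha64} conjectured that every connected graph has an \emph{end-faithful}
spanning tree, that is, one containing exactly one rooted ray from each end. Later \Siran\
\cite{Si} conjectured that a connected graph has a rayless spanning tree as soon as all its ends are
dominated. Both statements hold for countable graphs. Uncountable counterexamples were found by
Seymour and Thomas \cite{ST91} and by Thomassen \cite{Th}.

Carmesin \cite{Ca} rescued Halin's conjecture by asking for fewer ends: it is true for the
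undominated ones. Here we keep all the ends and ask for which graphs it is true, a problem that has
been open since the counterexamples appeared, see \cite{BK,Di92}. It is true for graphs with a normal
spanning tree, among them those without a subdivided infinite clique \cite{Ha78}, and Polat
\cite{Po} proved it for graphs without a subdivided $\aleph_1$-regular tree. B\"urger and Kurkofka
\cite{BK} proved both conjectures for the normally traceable graphs, which include all of these.

We give a weaker sufficient condition, and this one has a converse. In this paper a
\emph{colouring} always uses countably many colours. A ray is \emph{rainbow} if its vertices have
distinct colours. A colouring is \emph{good} if it is proper and every end contains a rainbow ray.

\begin{theorem}\label{main}
Let $G$ be a connected graph.
\begin{enumerate}
\item If every minor of $G$ has a good colouring, then $G$ has an end-faithful spanning tree.
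\item If every minor of $G$ is countably chromatic, then $G$ has a spanning tree none of whose rays
is dominated in $G$.
\end{enumerate}
\end{theorem}

For comparison, a connected graph has a normal spanning tree if and only if all its minors have
countable colouring number, as conjectured by Halin and proved by Pitz \cite{Pi}.

Call a class of graphs \emph{closed} if it is closed under minors, under clique-sums along trees,
and under adding countably many vertices; Section~\ref{defs} has the details.

\begin{theorem}\label{classes}
Let $\Gcal$ be a closed class.
\begin{enumerate}
\item Halin's conjecture is true in $\Gcal$ if and only if every graph in $\Gcal$ has a good
colouring.
\item \Siran's conjecture is true in $\Gcal$ if and only if every graph in $\Gcal$ is countably
chromatic.
\end{enumerate}
\end{theorem}

The proof yields the following explicit conditions.

\begin{corollary}\label{explicit}
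Both conjectures hold for every connected graph $G$ that has no $T$-graph minor with $T$ a
non-special order tree. This applies in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ has a colouring in which every nonempty connected subgraph has a uniquely coloured
vertex;
\item[(b)] $G$ has a tree-decomposition into countable parts;
\item[(c)] some graph with a normal spanning tree and at most $\aleph_1$ vertices is not a minor
of $G$.
\end{enumerate}
\end{corollary}

Case (a) properly contains the theorems of B\"urger and Kurkofka, see Remark~\ref{traceable}. Case
(b) fails for parts of size $\aleph_1$, see Example~\ref{aleph1}. All our results are theorems of
ZFC. We do not characterise the individual graphs with an end-faithful spanning tree; by
Example~\ref{hard}, that would include characterising the countably chromatic graphs.

\vspace{0.3cm}

After the definitions in Section~\ref{defs}, we construct in Section~\ref{examples} the graphs
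needed for Theorem~\ref{classes}. Section~\ref{peel} cuts a graph into countable pieces, from which
Section~\ref{build} assembles an end-faithful tree. In Section~\ref{rest} we treat rayless trees and
deduce Theorem~\ref{classes} and Corollary~\ref{explicit}. Section~\ref{concluding} gives the
analogue of Theorem~\ref{classes} for graphs of bounded cardinality.

\section{Definitions}\label{defs}

We use the terminology of \cite{Di}. Induced subgraphs are identified with their vertex sets, and
$N(C)$ is the set of neighbours of $C$ outside $C$. Colours are natural numbers, or pairs of these
coded as natural numbers.

An \emph{end} is a maximal set of rays no two of which are separated by a finite vertex set; rays in
the same end are \emph{equivalent}. A vertex $v$ \emph{dominates} a ray, and its end, if no finite
set avoiding $v$ separates $v$ from a tail of the ray. If $S$ is an end-faithful spanning tree, then
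colouring each vertex by its distance from the root in $S$ puts a rainbow ray into every end.

An \emph{order tree} $T$ is a partial order with a least element, the root, in which the nodes
below any node are well-ordered. We write $\up{t}=\{s: s\ge t\}$. A subset of $T$ is \emph{special}
if it has a colouring that is injective on chains. A \emph{$T$-graph} \cite{BD} is a graph on $T$
in which adjacent nodes are comparable and the lower neighbours of each node $t$ are cofinal in
$\{s:s<t\}$. In a $T$-graph every set $\up{t}$ is connected. Note that $K_{\aleph_1}$ is a $T$-graph
for the non-special tree $\omega_1$. For Corollary~\ref{explicit}(c) only, we need the pressing down
lemma for trees.

\begin{lem}[Todor\v{c}evi\'c {\cite[Theorem 2.4]{To}}]\label{press}
Let $T$ be an order tree, and let $g$ map each node $t$ other than the root to a node $g(t)<t$. If
all fibres of $g$ are special, then so is $T$.
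\end{lem}

A class $\Gcal$ of graphs is \emph{closed} if it contains
\begin{itemize}
\item all minors of its members;
\item every graph that becomes a member after deleting countably many vertices;
\item every graph with a tree-decomposition whose adhesion sets are cliques and whose parts induce
members of $\Gcal$.
\end{itemize}
Examples are the graphs without a $K_{\aleph_1}$ minor and, for each infinite $\kappa$, the graphs
with a tree-decomposition into parts of size at most $\kappa$.

\section{Example section}\label{examples}

The following construction is in the spirit of \cite{ST91,Th}. Let $H$ be a graph and $\Acal$ a
nonempty family of countably infinite subsets of $V(H)$. Obtain $H^*$ from $H$ by adding a clique
$Z=\{z_0,z_1,\ldots\}$ joined completely to $H$. For each finite sequence $\sigma$ of elements of
$\Acal\times\omega_1$ take a copy $H^*_\sigma$ of $H^*$; subscripts $\sigma$ refer to this copy.
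Whenever $\tau=\sigma^\frown(A,\alpha)$, join $Z_\tau$ completely to $A_\sigma$. The resulting graph
$G(H,\Acal)$ is infinitely connected. So it has exactly one end, and that end is dominated.

\begin{lem}\label{coding}
The following are equivalent.
\begin{enumerate}
\item Some function $F\colon V(H)\to\N$ is unbounded on every member of $\Acal$.
\item $G(H,\Acal)$ has a rayless spanning tree.
\item $G(H,\Acal)$ has an end-faithful spanning tree.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1). For each $\tau=\sigma^\frown(A,\alpha)$, attach the copy of $z_i$ in $Z_\tau$ to a vertex
of $A_\sigma$ with $F$-value greater than $i$, and attach the copy of each $y\in V(H)$ in $H_\tau$
to the copy of $z_{F(y)}$ in $Z_\tau$. This gives trees hanging from the first copy
$H^*_\emptyset$. They are rayless, since $F$ decreases as we move outwards. To obtain (2), span
$H^*_\emptyset$ by a star. To obtain (3), span it by a ray through $Z_\emptyset$ with leaves attached.

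Now assume (2) or (3). Then there is a spanning tree $S$ with at most one ray starting at its root
$r$. Let $R$ be that ray, or $\{r\}$ if there is none. Above a vertex $v\notin R$ the tree $S$ is
rayless, so $v$ has an ordinal rank $\rk(v)=\sup\{\rk(w)+1: w\text{ a child of }v\}$.

The \emph{cone} of $\sigma$ is the union of all $H^*_\tau$ such that $\tau$ begins with $\sigma$.
As there are uncountably many disjoint cones, some cone avoids $R$. Among all $\sigma$ whose cone
avoids $R$, choose one minimising
\[ \rho(\sigma)=\sup\{\rk(v)+1:v\in H_\sigma\}. \]
Let $A\in\Acal$ and $\tau=\sigma^\frown(A,0)$. The cone of $\tau$ avoids $R$ and has neighbourhood
$A_\sigma$. So each vertex of $H_\tau$ lies strictly above a vertex of $A_\sigma$ in $S$, and
\[ \rho(\sigma)\le\rho(\tau)\le\sup\{\rk(a):a\in A_\sigma\}\le\rho(\sigma). \]
All these ranks are less than $\rho(\sigma)$. Hence $\rho(\sigma)$ is the supremum of a sequence
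$\rho_0<\rho_1<\cdots$. Let $F(y)$ be the least $n$ with $\rk(y_\sigma)<\rho_n$. By the inequalities
above, $F$ is unbounded on every $A\in\Acal$.
\end{proof}

The sets $V(H^*_\sigma)$ and $A_\sigma\cup Z_\tau$ are the parts of a tree-decomposition of
$G(H,\Acal)$, with adhesion sets $A_\sigma$ and $Z_\tau$. This shows the following.

\begin{obs}\label{inclass}
If $H$ lies in a closed class and $\Acal$ consists of cliques, then $G(H,\Acal)$ lies in that class
too.\qed
\end{obs}

\begin{eg}\label{aleph1}
Let $H=K_{\aleph_1}$ and let $\Acal$ consist of all countably infinite vertex sets. Then
$G(H,\Acal)$ refutes both conjectures, and it has a tree-decomposition into parts of size at most
$\aleph_1$.
\end{eg}

\begin{eg}\label{hard}
Let $H$ be any graph of infinite chromatic number, and let $\Acal$ consist of the countable vertex
sets that induce subgraphs of infinite chromatic number. A proper colouring is unbounded on each of
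them. Conversely, if $F$ is unbounded on each of them, then every fibre of $F$ has finite chromatic
number by the de Bruijn--Erd\H{o}s theorem. So $G(H,\Acal)$ has an end-faithful spanning tree if and
only if $H$ is countably chromatic.
\end{eg}

\section{Peelings and trails}\label{peel}

In this section and the next, $G$ is connected. The decompositions we use are variants of the normal
partition trees of Brochet and Diestel \cite{BD}. Making the quotient chordal, as in
Lemma~\ref{full}, is a device from finite graph theory \cite{RS}. Lemmas~\ref{index} and~\ref{ends}
adapt ideas of Kurkofka and Pitz \cite{KP} on finite adhesion and envelopes; see also
\cite[Lemma 4.7]{PT}.

\subsection{Peelings}

A \emph{peeling} of $G$ is the outcome of the following recursion. Start with $U_0=\emptyset$. The
components of $G-U_\alpha$ are the \emph{nodes of level $\alpha$}. In each of these nodes $C$ choose
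a nonempty connected set $Q_C$, its \emph{piece}. Obtain $U_{\alpha+1}$ by adding these pieces to
$U_\alpha$, take unions at limit steps, and stop when no vertex is left.

A node $C$ is a \emph{region} if $N(C)$ is finite, and \emph{wide} otherwise. We require the
following.
\begin{enumerate}
\item[(P1)] If $C$ is a region, then $Q_C$ is finite and adjacent to every vertex of $N(C)$.
\item[(P2)] If $C$ is wide, then there are distinct vertices $a_0,a_1,\ldots\in N(C)$, the
\emph{teeth} of $C$, and disjoint finite sets $P_0,P_1,\ldots$ with union $Q_C$, such that
$P_0\cup\dots\cup P_i$ is connected and adjacent to $a_i$, and so is $P_i$ unless it is empty.
\end{enumerate}
The first piece $Q_G$ can be any single vertex. Any sequence of distinct vertices of $N(C)$ can
serve as teeth: pick a neighbour $q_i\in C$ of each $a_i$, put $P_0=\{q_0\}$, and let $P_i$ be a
path in $C$ from $q_i$ to $P_0\cup\dots\cup P_{i-1}$ without its last vertex.

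Let $\Tcal$ be the set of nodes, with $B\le C$ if $C\se B$. The pieces partition $V(G)$, and $t(v)$
denotes the node whose piece contains $v$. Contracting all pieces gives a minor $H$ of $G$ with
vertex set $\Tcal$, the \emph{quotient}. The peeling is \emph{full} if the teeth of each wide node
$C$ exhaust $N(C)$.

\begin{obs}\label{basic}
\leavevmode
\begin{enumerate}
\item $\Tcal$ is an order tree with root $G$, and $v\in C$ if and only if $t(v)\ge C$.
\item If $v\in N(C)$, then $t(v)<C$. If $B<C$, then $N(C)$ meets $B$ and $N(C)\sm B\se N(B)$.
\item Nodes of limit level are wide. Immediate successors of regions are regions.
\item If $D<C$, and $D$ is a region or the peeling is full, then $C$ has a neighbour $B$ in $H$
with $D\le B<C$.
\end{enumerate}
\end{obs}

\begin{proof}
Each node lies in exactly one node of each smaller level and avoids its piece. This gives (1). If
$v\in N(C)$, then the level $\beta$ of $t(v)$ is smaller than that of $C$. The connected set
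$C\cup\{v\}$ avoids $U_\beta$, so it lies in $t(v)$. The rest of (2) holds because $C$ is a proper
subset of the connected set $B$.

By (2), the set $t[N(C)]$ is cofinal among the nodes below $C$, so it is infinite at limit levels.
If $C$ is an immediate successor of $D$, then $N(C)\se N(D)\cup Q_D$. This gives (3). For (4) we
need a vertex of $N(C)\cap D$ adjacent to $Q_C$. If $Q_C$ is adjacent to all of $N(C)$, use (2).
Otherwise $C$ is wide and $D$ is a region, so all but finitely many teeth of $C$ lie in $D$.
\end{proof}

\begin{lem}\label{full}
If $G$ has no $K_{\aleph_1}$ minor, then it has a full peeling with any prescribed vertex as its
first piece. The quotient of a full peeling is a $\Tcal$-graph, and the lower neighbours of each
node $C$ form a clique, namely $t[N(C)]$.
\end{lem}

\begin{proof}
Suppose that the pieces of all nodes below $C$ have been chosen as in a full peeling. Let $B<B'$ be
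nodes of $t[N(C)]$. A vertex of $Q_B\cap N(C)$ lies in $N(B')$, so it is adjacent to $Q_{B'}$. Thus
$t[N(C)]$ is a clique in the quotient. If $G$ has no $K_{\aleph_1}$ minor, this clique is countable.
As pieces are countable, so is $N(C)$, and the recursion can continue. The other assertions follow
from Observation~\ref{basic}.
\end{proof}

\subsection{Trails}

Fix a peeling, not necessarily full.

\begin{lem}\label{index}
The regions have a colouring $c$ with $c(G)=0$ that is injective on chains.
\end{lem}

\begin{proof}
Suppose that below some node there are regions $D_0<D_1<\cdots$ with $|N(D_i)|=n$ for all $i$. Take
a minimal node $L$ above all of them. It has limit level, so it is wide. But any $n+1$ vertices of
$N(L)$ lie outside $D_i$, and hence in $N(D_i)$, when $i$ is large. This is a contradiction.

So for each region $D$, the number $k(D)$ of regions $D'<D$ with $|N(D')|=|N(D)|$ is finite. Let
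$c(D)$ code the pair $(|N(D)|,k(D))$, with $(0,0)$ coded by $0$.
\end{proof}

We fix such a colouring $c$. A \emph{trail} is a nonempty down-closed chain of $\Tcal$ with no
largest element in which the regions are cofinal. Given a ray $R$ of $G$, the regions containing a
tail of $R$ form a chain. It contains $G$, and with each region it contains an immediate successor.
So its down-closure is a trail, the \emph{trail of $R$}.

\begin{lem}\label{ends}
Two rays of $G$ are equivalent if and only if they have the same trail.
\end{lem}

\begin{proof}
Equivalent rays have tails in the same regions. For the converse let $b$ be a trail and $X$ a finite
vertex set. We find a component of $G-X$ containing a tail of every ray with trail $b$.

Let $K$ be the intersection of the nodes in $b$, and choose a region $D\in b$ with $X\cap D\se K$.
Let $V_D$ be the union of the pieces $Q_B$ with $D\le B\in b$. It is connected by
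Observation~\ref{basic}(4), and it lies in $D\sm K$. So it lies in a component $\Gamma$ of $G-X$.

Let $b^+$ consist of the nodes $C$ above all of $b$ such that every region $E\le C$ belongs to $b$.
These nodes are wide. Let $W$ be the union of their pieces, and $W_\alpha=W\cap U_\alpha$. We show
by induction on $\alpha$ that $W_\alpha\sm\Gamma$ is finite. If $C\in b^+$ has level $\beta<\alpha$,
then
\[ N(C)\se N(D)\cup V_D\cup W_\beta, \]
so all but finitely many teeth of $C$ lie in $\Gamma$. A connected set that avoids $X$ and has a
neighbour in $\Gamma$ lies in $\Gamma$. By (P2), therefore, $Q_C\sm\Gamma$ is finite, and it is empty
unless $Q_C$ meets $X$. Only finitely many pieces meet $X$, which completes the induction. Thus
$W\sm\Gamma$ is finite.

It remains to show that each ray with trail $b$ meets $V_D\cup W$ infinitely often. If not, it has a
tail $R\se D$ avoiding $V_D\cup W$. Let $C$ be a node of least level whose piece meets $R$. Then
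$R\se C$ and $C\ge D$, so $C\notin b\cup b^+$. Since $C$ meets every node of $b$, it lies above all
of them. Every region $E\le C$ contains $R$ and so belongs to $b$. Hence $C\in b^+$, a
contradiction.
\end{proof}

So we may speak of the trail of an end. A ray of the quotient $H$ \emph{follows} a trail $b$ if it
has a tail in $\up{D}$ for every region $D\in b$.

\begin{lem}\label{follow}
Every trail $b$ is followed by a ray of $H$ contained in $b$, and by all rays equivalent to it in
$H$.
\end{lem}

\begin{proof}
By Lemma~\ref{index}, the trail $b$ contains only countably many regions. So it has a cofinal
sequence $E_0<E_1<\cdots$ of regions. Applying Observation~\ref{basic}(4) repeatedly gives a
descending path in $H$ from $E_{i+1}$ to $E_i$. The union of these paths is the desired ray. The
last assertion holds because, for each region $D$, the neighbourhood of $\up{D}$ in $H$ is the finite
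set $t[N(D)]$.
\end{proof}

\section{Building an end-faithful tree}\label{build}

{\bf Overview of the proof}

We cut the pieces into finite cells and attach each cell by one edge to an earlier vertex, its
anchor. By Lemma~\ref{ends}, we need exactly one rooted ray for each trail. The cells of wide nodes
get labels that decrease away from the root, so that they cannot form a ray on their own. This uses
that the colouring is proper. The piece of a region is attached to a neighbour that has a large
label and lies far up in $\Tcal$. Rainbow rays guarantee that such neighbours exist along every
trail, and this forces the tree through a single sequence of cut-vertices.

\vspace{0.3cm}

Given $h\colon V(G)\to\N\cup\{\infty\}$, a node $C$ and a vertex $a\in N(C)\cup Q_C$, put
\[ \val(a,C)=\min\big(\{h(a)\}\cup\{c(D): D\le C\text{ is a region with }a\notin D\}\big). \]
Only finitely many regions $D\le C$ have $c(D)<n$, and their neighbourhoods are finite. So for every
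$n\in\N$,
\begin{equation}\label{almost}
\val(a,C)\ge\min\{h(a),n\}\quad\text{for all but finitely many }a\in N(C).
\end{equation}
We call $h$ \emph{large} on a set if, for every $n$, infinitely many vertices of that set have
$h\ge n$.

A \emph{cell system} consists of a function $h$ that is $\infty$ precisely on the pieces of regions
and, for each wide node $C$, a partition of $Q_C$ into finite connected \emph{cells} on which $h$ is
constant. Each such cell $P$ has an \emph{anchor} $a\in N(C)\cup Q_C$ adjacent to $P$, and we
require:
\begin{enumerate}
\item[(C1)] $\val(a,C)>h(P)$;
\item[(C2)] if $a\in Q_C$, then the cell containing $a$ has its anchor in $N(C)$;
\item[(C3)] $h$ is large on $N(C)$.
\end{enumerate}
The cell system \emph{majorises} $f\colon\Tcal\to\N$ if $h(v)\ge f(t(v))$ for all vertices $v$.

\begin{lem}\label{cells}
If the peeling is full, then every proper colouring $f$ of $H$ is majorised by a cell system.
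\end{lem}

\begin{lem}\label{tree}
Suppose that some cell system majorises $f$, and that the trail of each end of $G$ is followed by a
ray of $H$ that is rainbow for $f$. Then $G$ has an end-faithful spanning tree.
\end{lem}

\begin{proof}[Proof that Lemmas \ref{cells} and \ref{tree} imply Theorem \ref{main}(1).]
As $K_{\aleph_1}$ has no good colouring, $G$ has a full peeling by Lemma~\ref{full}. Its quotient $H$
has a good colouring $f$. By Lemma~\ref{follow}, every trail is followed by a rainbow ray. Now apply
the two lemmas.
\end{proof}

\subsection{Proof of Lemma \ref{cells}}

Say that $h$ \emph{tends to infinity} on a set if, for each $n$, only finitely many of its vertices
have $h\le n$. We define the cells by recursion on the level, so that on each piece $Q_C$ the
function $h$ is at least $f(C)$ and tends to infinity. For regions there is nothing to do.

Let $C$ be wide. The clique $t[N(C)]$ has at most $n+1$ nodes of colour at most $n$. So by induction
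$h$ tends to infinity on $N(C)$, which gives (C3). By \eqref{almost} we have
$\val(a_i,C)\to\infty$. Choose $j\ge f(C)$ with $\val(a_i,C)>f(C)$ for all $i\ge j$.

The cells are $P_0\cup\dots\cup P_j$, with anchor $a_j$, and the nonempty sets $P_i$ for $i>j$, with
anchor $a_i$. On the cell with anchor $a_i$ put $h=\min\{\val(a_i,C)-1,\,i\}$, where
$\infty-1=\infty$. Then (C1) and (C2) hold, and on $Q_C$ the function $h$ is at least $f(C)$ and
tends to infinity.\qed

\subsection{Proof of Lemma \ref{tree}}\label{treeproof}

We regard the piece of each region $D$ as a single cell. If $D\ne G$, its anchor is a vertex
$a\in N(D)$ maximising $\val(a,D)$; this is adjacent to $Q_D$ by (P1). Let $S$ consist of a spanning
tree of each cell and, for each cell other than $Q_G$, one edge to its anchor.

The \emph{parent} of a cell is the cell containing its anchor. When we pass repeatedly to parents,
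the corresponding node of $\Tcal$ never increases, and by (C2) it decreases at least at every second
step. So we reach $Q_G$. Thus $S$ is a spanning tree. We root it at a vertex $r\in Q_G$. The path in
$S$ from a cell to $r$ visits exactly that cell and its iterated parents.

By (C1), a cell of a wide node has a smaller $h$-value than its parent. So every ray of $S$ starting
at $r$ meets the pieces of infinitely many regions $E_0<E_1<\cdots$. It has a tail in each $E_i$, and
each region containing a tail lies below some $E_i$. So its trail is the down-closure of
$\{E_0,E_1,\ldots\}$.

Let $b$ be the trail of an end. By Lemma~\ref{ends} it suffices to show that exactly one ray of $S$
starting at $r$ has trail $b$. For $n\ge1$, let $D_n$ be the largest region in $b$ with $c(D_n)<n$.
These regions are cofinal in $b$. Put
\[ \Gamma_n=\{v\in D_n: t(v)\in b\text{ and }h(v)\ge n\}. \]
This is a union of cells. If $D_n\le C\in b$ and $a\in N(C)\cup Q_C$, then $t(a)\in b$, and so
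\begin{equation}\label{value}
\val(a,C)\ge n\quad\text{if and only if}\quad a\in\Gamma_n .
\end{equation}
Call a region $D$ with $D_n\le D\in b$ \emph{$n$-blocked} if $N(D)$ avoids $\Gamma_n$. For instance,
$D_n$ is $n$-blocked.

\begin{sublem}\label{bounded}
The $n$-blocked regions are not cofinal in $b$.
\end{sublem}

\begin{proof}
First suppose that some node lies above all of $b$, and let $L$ be a minimal such node. Then $L$ has
limit level, so it is wide, and the nodes below it are those of $b$. By (C3) there is a vertex
$a\in N(L)\cap D_n$ with $h(a)\ge n$. Then $a\in\Gamma_n$, and $a\in N(D)$ whenever $t(a)<D\in b$.

Now suppose that no node lies above all of $b$. A rainbow ray following $b$ has a tail
$R\se\up{D_n}$ on which $f\ge n$. For every sufficiently high region $D\in b$, the ray $R$ starts
outside $\up{D}$ and later enters it. So it contains a node $t(a)$ with $a\in N(D)$. Since
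$D_n\le t(a)<D$ and $h(a)\ge f(t(a))\ge n$, we have $a\in\Gamma_n$.
\end{proof}

\begin{sublem}\label{gate}
Let $E$ be a region with $D_n\le E\in b$. Then there is a largest $n$-blocked region $D\le E$, and
the path in $S$ from $Q_E$ to $r$ meets $Q_D$.
\end{sublem}

\begin{proof}
Consider a cell in $\Gamma_n$ that is not the piece of an $n$-blocked region. It is not $Q_G$, and its
anchor lies in $\Gamma_n$. Indeed, for cells of wide nodes this follows from (C1) and \eqref{value}.
For regions it follows from \eqref{value} and the choice of the anchor.

So if we start at $Q_E\se\Gamma_n$ and pass to parents, we stay in $\Gamma_n$ until we arrive at the
piece $Q_D\se\Gamma_n$ of some $n$-blocked region $D\le E$. On the way we leave each region $D'$ with
$D<D'\le E$, and we do so through an anchor in $N(D')\cap\Gamma_n$. Hence no such $D'$ is
$n$-blocked.
\end{proof}

By the two sublemmas there is a largest $n$-blocked region $M_n$. Let $g_n$ be the vertex of its
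piece that is nearest to $r$ in $S$. For every region $E$ with $M_n\le E\in b$, the path in $S$ from
$Q_E$ to $r$ contains $g_n$. As $M_n\ge D_n$, the regions $M_n$ are cofinal in $b$. So the vertices
$g_n$ form an infinite chain in $S$. They lie on a ray starting at $r$, and this ray has trail $b$.

Any ray of $S$ that starts at $r$ and has trail $b$ meets the pieces of cofinally many regions of
$b$. So it contains every $g_n$, and is therefore the same ray.\qed

\section{Rayless trees, closed classes and excluded minors}\label{rest}

\subsection{Rayless trees}

For a nonempty set $A\se V(G)$, let $G_A$ be obtained from $G$ by adding a new vertex $r$ with
neighbourhood $A$.

\begin{lem}\label{rayless}
Let $G$ be connected, and suppose that each graph $G_A$ has a peeling with first piece $\{r\}$ that
admits a cell system. Then $G$ has a spanning tree none of whose rays is dominated in $G$.
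\end{lem}

\begin{proof}[Proof that Lemma \ref{rayless} implies Theorem \ref{main}(2).]
A minor of $G_A$ becomes a minor of $G$ after deleting at most one vertex, so it is countably
chromatic. Lemmas~\ref{full} and~\ref{cells} provide the peelings and the cell systems.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rayless}.]
First we find in $G_A$ a rayless tree $S_A$ that is rooted at $r$, contains $A$, and is such that
all components of $G_A-S_A$ have finite neighbourhoods. Discard every region $D\ne G_A$ with
$r\notin N(D)$, together with all nodes above it. The discarded nodes avoid $A$. Use $r$ as the anchor
for the pieces of all remaining regions other than $G_A$. As in Section~\ref{treeproof}, the remaining
cells form a tree $S_A$. A path in it that starts at $r$ meets at most one other piece of a region,
and then only cells with decreasing $h$-values. So $S_A$ is rayless. The components of $G_A-S_A$ are
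the minimal discarded nodes, and these are regions.

Next we construct rayless trees $S_0\se S_1\se\cdots$ in $G$, starting with a single vertex. Given
$S_n$, let $A=V(S_n)\cup N(S_n)$. Attach each vertex of $N(S_n)$ to $S_n$ as a leaf. Then join each
vertex of $S_A-(A\cup\{r\})$ to its parent in $S_A$, which is not $r$. The result is a rayless tree
$S_{n+1}$, and all components of $G-S_{n+1}$ have finite neighbourhoods.

The union of the trees $S_n$ is a spanning tree of $G$. Let $R$ be one of its rays and $v$ any
vertex, say $v\in S_n$. As $S_{n+1}$ is a rayless subtree, $R$ has a tail in a component $D$ of
$G-S_{n+1}$. The tree $S_{n+1}$ contains $v$ and all its neighbours. So the finite set $N(D)$ avoids
$v$ and separates it from that tail.
\end{proof}

\subsection{Closed classes}

\begin{lem}\label{converse}
If a closed class contains an uncountably chromatic graph $G$, then it contains a counterexample to
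both conjectures.
\end{lem}

\begin{proof}
We may assume that $G$ is connected. Let $H$ be $K_{\aleph_1}$ if that is a minor of $G$, and the
quotient of a full peeling otherwise. In the second case $H$ is again uncountably chromatic, since
the pieces are countable. In both cases $V(H)$ has a well-order in which the earlier neighbours of
each vertex form a clique; for the quotient, take any well-order extending $\Tcal$ and use
Lemma~\ref{full}.

Let $\Acal$ consist of the countably infinite cliques of $H$. Suppose that $F\colon V(H)\to\N$ is
unbounded on each of them. Then every vertex has only finitely many earlier neighbours in its own
fibre of $F$. Colouring each fibre greedily shows that $H$ is countably chromatic, a contradiction.
So there is no such $F$, and in particular $\Acal$ is nonempty. By Lemma~\ref{coding} and
Observation~\ref{inclass}, the graph $G(H,\Acal)$ is as desired.
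\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}.]
The `if' parts follow from Theorem~\ref{main}. If either conjecture is true in $\Gcal$, then every
$G\in\Gcal$ has a proper colouring by Lemma~\ref{converse}. If Halin's conjecture is true, then
end-faithful spanning trees of the components of $G$ give a second colouring, with a rainbow ray in
each end. The pair of these two colourings is good.
\end{proof}

\subsection{Excluded minors}

\begin{proof}[Proof of Corollary \ref{explicit}.]
Suppose that $G$ has no $T$-graph minor with $T$ non-special. By Lemma~\ref{full}, it has a full
peeling, and $\Tcal$ is special. A colouring of $\Tcal$ that is injective on chains is proper on $H$,
and it makes every ray contained in a trail rainbow. So Lemmas~\ref{follow}, \ref{cells}
and~\ref{tree} give an end-faithful spanning tree. Moreover $G$ is countably chromatic, because $H$
is. The same applies to all connected minors of $G$, so \Siran's conjecture follows from
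Theorem~\ref{main}(2).

\medskip
{\bf (a) implies the hypothesis.} Suppose that $G$ has a $T$-graph minor with $T$ non-special. The
nodes of countable height also form a non-special tree, so we may assume that there are no others.
For $t\in T$ let $C_t$ be the union of the branch sets of the nodes in $\up{t}$. This is connected,
so it has a uniquely coloured vertex $m(t)$. If $s<t$ and $m(s)$ and $m(t)$ have the same colour,
then $m(s)=m(t)$. Each vertex lies in only countably many sets $C_t$, so we can enumerate each fibre
of $m$. The colour of $m(t)$, paired with the number of $t$ in its fibre, is injective on chains.
This is a contradiction.

\medskip
{\bf (b) implies (a).} Root the decomposition tree and enumerate each part. Colour a vertex by the
height of the lowest part containing it, paired with its number in that part. A nonempty connected
subgraph meets a unique lowest part, and its vertices in that part are uniquely coloured.

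\medskip
{\bf (c) implies (a).} Let $J$ be the excluded graph. Then $G$ has no $K_{\aleph_1}$ minor, so it
has a full peeling. If $f$ is injective on the chains of $\Tcal$, colour each vertex $v$ by $f(t(v))$,
paired with the number of $v$ in its piece. A nonempty connected subgraph lies in the node of least
level whose piece it meets, and its vertices in that piece are uniquely coloured. So it suffices to
show that $J$ is a subgraph of $H$ if $\Tcal$ is not special.

For a finite clique $X$ of $H$, let $L_X$ be the set of nodes that are above and adjacent to all
nodes of $X$. Call $X$ \emph{rich} if $L_X$ is not special. The empty set is rich. We claim that if
$X$ is rich, then the set $Y$ of those $B\in L_X$ for which $X\cup\{B\}$ is rich is uncountable.

Suppose not. Since each $t[N(C)]$ is countable and cofinal below $C$, no node has level $\omega_1$.
So some countable ordinal $\gamma$ bounds the levels in $Y$. By Lemma~\ref{full}, a node between two
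nodes of $L_X$ belongs to $L_X$. Hence each non-minimal $C\in L_X$ has lower neighbours in $L_X$
cofinally below it. Put a new root below $L_X$. Map each $C\in L_X$ to a lower neighbour in
$L_X\sm Y$ if there is one, and to the root otherwise. The fibre of $B\in L_X\sm Y$ lies in
$L_{X\cup\{B\}}$, so it is special. The fibre of the root contains only minimal nodes and nodes of
level at most $\gamma+1$, so it is special too. This contradicts Lemma~\ref{press} and proves the
claim.

List $V(J)$ in order type at most $\omega_1$ so that each vertex comes after its ancestors in a
normal spanning tree. By the claim we can map each vertex in turn to an unused node that forms a
rich clique with the images of its ancestors. This embeds $J$ in $H$.
\end{proof}

\begin{rem}\label{traceable}
A connected graph is \emph{normally traceable} if it has a rayless tree-decomposition each of whose
parts is contained in a normal tree. B\"urger and Kurkofka \cite{BK} give these graphs ordinal ranks
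so that each has a normal tree whose deletion leaves only components of smaller rank. Colour the
vertices of that tree by twice their height, and colour the components inductively with odd numbers.
A connected subgraph that meets a normal tree has a unique lowest vertex in it, so (a) holds.

The inclusion is proper. Let $H=K_{\aleph_0}$ and $\Acal=\{V(H)\}$. Then $G(H,\Acal)$ satisfies (b).
It is infinitely connected, so its normal trees are countable. It also has the $\aleph_1$-regular
tree as a minor, so it has no rayless tree-decomposition into countable parts
\cite[Theorem 1.3]{ST93}.
\end{rem}

\section{Concluding Remarks}\label{concluding}

Instead of restricting the structure of a graph, one may restrict its size. Komj\'ath \cite{Ko}
deduced from Martin's axiom $\mathrm{MA}(\kappa)$ that infinitely connected graphs with at most
$\kappa$ vertices have rayless spanning trees. Here, too, there are exact conditions in terms of
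colourings. For an infinite cardinal $\kappa$ consider the following statements.
\begin{enumerate}
\item[(U)] For every family of at most $\kappa$ infinite sets, some function from its union to $\N$
is unbounded on each member.
\item[(R)] Every graph with at most $\kappa$ vertices has a colouring, not necessarily proper, with a
rainbow ray in each end.
\end{enumerate}

\begin{thm}\label{size}
\Siran's conjecture holds for all graphs with at most $\kappa$ vertices if and only if {\rm(U)}
holds. Halin's conjecture holds for all these graphs if and only if {\rm(U)} and {\rm(R)} hold.
\end{thm}

Applying $\mathrm{MA}(\kappa)$ to finite partial functions gives (U), so the first assertion contains
Komj\'ath's theorem.

\begin{proof}
We know that Halin's conjecture implies (R). Suppose that $\Acal$ violates (U). Shrinking its members,
we may assume that they are countable. Then $\kappa$ is uncountable, as otherwise $\bigcup\Acal$
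would inject into $\N$. Let $H$ be the edgeless graph on $\bigcup\Acal$. Then $G(H,\Acal)$ has at
most $\kappa$ vertices and refutes both conjectures by Lemma~\ref{coding}.

Now assume (U), and let $G$ be connected with at most $\kappa$ vertices. We construct a peeling, with
any prescribed vertex as its first piece, in which every $f\colon\Tcal\to\N$ is majorised by a cell
system. \Siran's conjecture then follows from Lemma~\ref{rayless}. Halin's follows from
Lemmas~\ref{follow} and~\ref{tree}, with $f$ given by (R) for the quotient.

\medskip
{\bf The peeling.} Let $C$ be wide. Attach the vertices of $N(C)$ as leaves to a spanning tree of
$C$. By the star-comb lemma \cite[Lemma 8.2.2]{Di}, this tree contains a comb or a subdivided
infinite star whose teeth or leaves lie in $N(C)$. So we can satisfy (P2) with a piece of one of two
kinds:
\begin{itemize}
\item a \emph{comb}: each $P_i$ is nonempty and adjacent to $P_{i+1}$;
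\item a \emph{star}: there is $z\in P_0$ such that each $P_i$ with $i\ge1$ is the interior of a path
from $z$ to $a_i$.
\end{itemize}

For a wide node $C$, let $B_0$ be its set of teeth. If $B_j$ has infinite intersection with some
star, choose such a star, and let $B_{j+1}$ consist of those of its teeth $a_i$ for which $P_i$ meets
$B_j$. The nodes of the chosen stars descend in $\Tcal$. So the process stops, at an infinite set
$B(C)$ that has finite intersection with every star. By (U) there is $F\colon\Tcal\to\N$ that is
unbounded on all those sets $t[B(C)]$ that are infinite. We may assume that $F\ge f$.

\medskip
{\bf The cells.} We define the cells by recursion on the level so that
\begin{enumerate}
\item[(i)] $h\ge F(C)$ on $Q_C$;
\item[(ii)] $h$ tends to infinity on each comb;
\item[(iii)] if $Q_C$ is a star, then $h\ge\ell_i:=\min\{\val(a_i,C)-1,\,i\}$ on $P_i$ for all but
finitely many $i$.
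\end{enumerate}
Let $C$ be wide. All its sets $B_j$ lie in pieces of lower nodes. If $t[B(C)]$ is infinite, then $h$
is large on $B(C)$ by (i). Otherwise $B(C)$ has infinite intersection with a comb, and $h$ is large
on it by (ii). By (iii) and \eqref{almost}, if $h$ is large on $B_{j+1}$, then it is large on $B_j$.
Hence $h$ is large on the teeth of $C$, which gives (C3). By \eqref{almost}, for every $k$ there are
infinitely many $i$ with $\val(a_i,C)>k$. Put $n=F(C)$.

If $Q_C$ is a comb, choose $-1=i_{-1}<i_0<i_1<\cdots$ with $\val(a_{i_k},C)>n+k$ for all $k\ge0$.
The $k$th cell is the union of the $P_i$ with $i_{k-1}<i\le i_k$. It has anchor $a_{i_k}$ and
$h=n+k$.

If $Q_C$ is a star, choose $j$ with $\val(a_j,C)>n+1$. One cell is $P_0\cup P_j$, with anchor $a_j$
and $h=n+1$. Every other nonempty $P_i$ is a cell of its own. If $\ell_i\ge n$, it has anchor $a_i$
and $h=\ell_i$. Otherwise it has anchor $z$ and $h=n$.

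In both cases (C1), (C2) and (i)--(iii) hold.
\end{proof}

We do not know whether rainbow rays have to be mentioned in Theorem~\ref{main}(1). They need not be
if $G$ has only countably many ends. In that case Lemma~\ref{tree} asks for countably many rainbow
rays in the quotient, and any proper colouring can be refined so that it is injective on the union of
the rays given by Lemma~\ref{follow}.

\begin{que}
Does every connected graph all of whose minors are countably chromatic have an end-faithful spanning
tree?
\end{que}

\end{document}
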